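\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\T}{\otimes}
\newcommand{\ld}{\ldots}
\newcommand{\ve}{\varepsilon}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Slt}{\mathrm{SL}_2}
\newcommand{\G}{\mathrm G}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\shn}{\sh^{(n)}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\pagestyle{plain}
\title{Tautological bundles and the fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 17B67, 14M15, 14F17}

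\begin{abstract}
B.~Feigin and E.~Feigin proved that the fusion products of irreducible $\slt$
modules are dual to the spaces of sections of line bundles on a smooth
Schubert variety $\shn$, and that these bundles have no higher cohomology. We
give a short proof which starts from the definitions. We show that all tensor
products of the tautological vector bundles on a one-parameter deformation of
$\shn$ are acyclic. This takes three short exact sequences and the cohomology
of $\Ob$ and $\Ob(-1)$ on $\Pro^1$. No structure theory of fusion products or
of Demazure modules is used.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give an elementary proof of the main theorem of
\cite{FF3}. We begin with the objects that enter its statement (see
\cite{FL,FF3}).

Let $e,h,f$ be the usual basis of $\slt$, and write $x_j=x\T t^j$ for
$x\in\slt$. The enveloping algebra $U=\bigoplus_{d\ge 0}U_d$ of $\slt\T\C[t]$
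is graded by the degree in $t$. Let $\C^a(z)$ be the irreducible
$a$-dimensional $\slt$ module on which $x_j$ acts as $z^jx$. Take positive
integers $A=(a_1,\ld,a_n)$ and distinct complex numbers $z_1,\ld,z_n$, and let
$\bar v\in\bigotimes_i\C^{a_i}(z_i)$ be the product of the lowest weight
vectors. The \emph{fusion product} is the graded $U$-module
$$
M^A=\C^{a_1}*\ld*\C^{a_n}=\bigoplus_{d\ge0}F_d/F_{d-1},\qquad
F_d=(U_0+\ld+U_d)\,\bar v,\quad F_{-1}=0 .
$$
It is generated by the class $v_A\in F_0$ of $\bar v$.

The group $\G=\Slt(\C[t]/t^n)$ acts on $M^A$, and the \emph{Schubert variety}
$\sh_A$ is the closure of $\G\cdot[v_A]$ in the space of lines $\Pro(M^A)$.
For $2\le a_1<\ld<a_n$ this variety does not depend on $A$ and is denoted by
$\shn$. It contains the projective lines
$$
C_i=\overline{\{\exp(pe_i)\cdot[v_A]:\ p\in\C\}},\qquad 0\le i<n .
$$
For any integers $a_1,\ld,a_n$ there is a unique line bundle
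$\Ob(a_1,\ld,a_n)$ on $\shn$ which has degree $a_1+\ld+a_{n-i}$ on $C_i$ for
all $i$. The assertions of this paragraph are not assumed: they come out of
the proof.

\begin{theorem*}[\cite{FF3}]
Let $0\le a_1\le\ld\le a_n$. Then $\Ob(a_1,\ld,a_n)$ has no higher cohomology,
its space of sections has dimension $\prod_{i=1}^n(a_i+1)$, and
$$
H^0(\shn,\Ob(a_1,\ld,a_n))^*\simeq M^{(a_1+1,\ld,a_n+1)}
$$
as $\slt\T(\C[t]/t^n)$ modules.
\end{theorem*}

The proof in \cite{FF3} rests on the defining relations of $M^A$ and on its
fermionic realization \cite{FF1,FF2}. These are used to describe certain
submodules $S_{i,i+1}(A)\subset M^A$ and the corresponding divisors in $\shn$.
The cohomology is then found by restricting line bundles to divisors and
reordering the $a_i$. A second approach, which works for any semisimple Lie
algebra, is due to Dumanski \cite{D}. There the cohomology is obtained from
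the standard monomial theory for Bott--Samelson varieties \cite{LLM}, in its
affine version. (For vanishing theorems on Bott--Samelson varieties by
Frobenius splitting, see \cite{LT}.)

Our proof uses none of this. We work on a variety of chains
$V_0\supset V_1\supset\ld\supset V_n$ of $\C[t]$-modules, and we replace line
bundles by arbitrary tensor products of the vector bundles $T_k=V_0/V_k$. The
vanishing statement becomes stronger, but it now follows from a direct
induction along a tower of $\Pro^1$-bundles (Theorem \ref{van}). The rest is
short: the variety of chains deforms to $(\Pro^1)^n$, which gives the
dimension, and it has a dense orbit, which gives the module structure.

Several ingredients are borrowed. The variety of chains appears in
\cite[Section 1.2]{FF3}, and the deformation to $(\Pro^1)^n$ is mentioned in
the introduction of that paper. The same towers, with their tautological
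bundles and with moving points, are used by Cautis and Kamnitzer
\cite{CK1,CK4}. The idea of recovering a fusion product from a flat family of
spaces of sections is that of \cite[Theorem A]{D} (compare \cite{Z}), and
Section 2 is a direct proof of the case we need. The new step is the induction
in Theorem \ref{van}. The closest statements that we know concern tautological
bundles on Quot schemes of curves; see \cite{MOS}, \cite{MN} and
\cite[Proposition 4.7]{GLS}. We do not use them.

From algebraic geometry we need only textbook facts \cite{H}. The main ones
are the following. Coherent sheaves on an affine variety have no higher
cohomology. Direct images of coherent sheaves under a projective morphism are
coherent. If $\pi:\Pro(E)\to Z$ is the bundle of lines in a rank two vector
bundle on a smooth variety and $S\subset\pi^*E$ is the tautological line
bundle, then $\operatorname{Pic}\Pro(E)$ is generated by $S$ and
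$\pi^*\operatorname{Pic}Z$, and for every vector bundle $\B$ on $Z$ and all $j$
\begin{equation}\label{p1}
H^j(\Pro(E),\pi^*\B)=H^j(Z,\B),\qquad H^j(\Pro(E),S\T\pi^*\B)=0 .
\end{equation}

The note is arranged as follows.

In the first section we construct the family of chains, prove the vanishing
(Theorem \ref{van}) and describe the fibers (Lemma \ref{fibers}).

In the second section we identify the dual space of sections on the special
fiber with the fusion product (Theorem \ref{fus}).

In the last section we show that the special fiber is $\shn$ (Proposition
\ref{ident}) and match the line bundles (Lemma \ref{deg}). The theorem above
is then Theorem \ref{main} together with Corollary \ref{sections}.

\section{Geometry of the varieties of chains}

\subsection{Construction and tautological bundles}
Fix distinct $z_1,\ld,z_n\in\C$. Let $s$ be the coordinate on $\Aff^1$, and
put $\tau_k=t-sz_k$ and $V_0=\C^2\T\C[t]$. For $0\le k\le n$ let $Y_k$ be the
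set of pairs consisting of a point $s\in\Aff^1$ and a chain of
$\C[t]$-submodules
$$
V_0\supset V_1\supset\ld\supset V_k,\qquad
\tau_iV_{i-1}\subset V_i,\quad \dim V_{i-1}/V_i=1\quad(1\le i\le k).
$$
We make $Y_k$ a smooth variety on which $T_k=V_0/V_k$ is a vector bundle of
rank $k$. Inverse images of bundles are denoted by the same letters.

Start with $Y_0=\Aff^1$ and $T_0=0$. Given $Y_{k-1}$ and $T_{k-1}$, put
$W_k=V_0/\tau_kV_{k-1}$. Multiplication by $\tau_k$ is injective on $V_0$, so
we have an exact sequence
\begin{equation}\label{s1}
0\to T_{k-1}\xrightarrow{\ \tau_k\ }W_k\to\C^2\T\Ob\to0,
\end{equation}
whose second map is the evaluation at $t=sz_k$. Hence $W_k$ is a vector bundle
of rank $k+1$. The kernel $E_k=V_{k-1}/\tau_kV_{k-1}$ of the natural
projection $W_k\to T_{k-1}$ is a subbundle of rank two, on which $t$ acts as a
scalar. To choose $V_k$ is to choose a line in $E_k$, so we set
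$Y_k=\Pro(E_k)$. On $Y_k$ we have the tautological line bundle
$S_k=V_k/\tau_kV_{k-1}$, the line bundle $Q_k=E_k/S_k=V_{k-1}/V_k$, and exact
sequences of vector bundles
\begin{gather}
0\to S_k\to W_k\to T_k\to0,\label{s2}\\
0\to Q_k\to T_k\to T_{k-1}\to0.\label{s0}
\end{gather}

\begin{lem}\label{det}
We have $\det T_k\simeq Q_1\T\ld\T Q_k$ and $S_k\T Q_k\simeq\Ob$.
Consequently there is an exact sequence
\begin{equation}\label{s3}
0\to\Ob\to S_k\T T_k\to S_k\T T_{k-1}\to0 .
\end{equation}
\end{lem}
\begin{proof}
The first isomorphism follows from \eqref{s0}. The sequences \eqref{s1},
\eqref{s2} and \eqref{s0} give in turn
$$
\det T_{k-1}\simeq\det W_k\simeq S_k\T\det T_k\simeq S_k\T Q_k\T\det T_{k-1},
$$
so $S_k\T Q_k$ is trivial. Now \eqref{s3} is \eqref{s0} tensored with $S_k$.
\end{proof}

Write $Y=Y_n$. For $b=(b_1,\ld,b_n)\in\Z^n$ put $b_{n+1}=0$ and
\begin{equation}\label{Lb}
L_b=\bigotimes_{k=1}^nQ_k^{\T b_k}\simeq
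\bigotimes_{k=1}^n(\det T_k)^{\T(b_k-b_{k+1})} .
\end{equation}
We call $b$ \emph{dominant} if $b_1\ge\ld\ge b_n\ge0$.

\subsection{Vanishing of the higher cohomology}
A vector bundle is \emph{acyclic} if its cohomology vanishes in all positive
degrees. By the long exact sequence, an extension of acyclic bundles is
acyclic, and so is the quotient of an acyclic bundle by an acyclic subbundle.

\begin{theorem}\label{van}
Every bundle $T_1^{\T m_1}\T\ld\T T_k^{\T m_k}$ with $m_i\ge0$ is acyclic on
$Y_k$.
\end{theorem}
\begin{proof}
We use induction on $k$. For $k=0$ the variety is affine. Let $k\ge1$. We
prove the following statement by induction on $m$:
\begin{quote}
for every product $\B=T_1^{\T m_1}\T\ld\T T_{k-1}^{\T m_{k-1}}$, both
$\F=\B\T T_k^{\T m}$ and $S_k\T\F$ are acyclic on $Y_k$.
\end{quote}
For $m=0$ this follows from \eqref{p1} and the theorem for $k-1$. Suppose it
holds for $m$. Applying it to $\B$ and to $T_{k-1}\T\B$, we see that
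$$
\F,\qquad S_k\T\F,\qquad T_{k-1}\T\F,\qquad S_k\T T_{k-1}\T\F
$$
are acyclic (for $k=1$ the last two are zero). Tensor \eqref{s1}, \eqref{s2}
and \eqref{s3} with $\F$. By \eqref{s1}, the bundle $W_k\T\F$ is acyclic. Then
by \eqref{s2} so is $T_k\T\F$. By \eqref{s3} so is $S_k\T T_k\T\F$. This is
the statement for $m+1$.
\end{proof}

\begin{cor}\label{lvan}
If $b$ is dominant, then $L_b$ is acyclic on $Y$.
\end{cor}
\begin{proof}
Antisymmetrization makes $\det T_k$ a direct summand of $T_k^{\T k}$. By
\eqref{Lb}, $L_b$ is a direct summand of one of the bundles in Theorem
\ref{van}.
\end{proof}

\subsection{The fibers and the group action}
Let $X_c$ be the fiber of $Y\to\Aff^1$ over $s=c$. It is a tower of $n$
$\Pro^1$-bundles, hence a smooth irreducible projective variety of dimension
$n$. The special fiber $X=X_0$ and the bundles on it do not depend on the
$z_k$.

Put $\tau=\tau_1\cdots\tau_n$. All the modules $V_k$ and $\tau_kV_{k-1}$
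contain $\tau V_0$. Therefore the groups $\Slt(\C[t]/\tau)$, which form a
smooth group scheme over $\Aff^1$, act on the fibers of $Y$ and on the bundles
$T_k$, $Q_k$, $L_b$. The group over $s=0$ is $\G$.

Let $\ve_-$ and $\ve_+=e\ve_-$ be the lowest and highest weight vectors of
$\C^2$. The chain
$$
V_k=\C[t]\,\ve_-\oplus\tau_1\cdots\tau_k\,\C[t]\,\ve_+,\qquad 1\le k\le n,
$$
defines a section $P:\Aff^1\to Y$. We write $P_c\in X_c$ for its values.

\begin{lem}\label{fibers}
\begin{enumerate}
\item For $c\ne0$ we have $X_c\simeq\Pro(\C^2)^n$, where $Q_k$ is the
tautological quotient bundle $\Ob(1)$ of the $k$-th factor and
$P_c=([\ve_-],\ld,[\ve_-])$. An element $g(t)$ acts on the $k$-th factor and
on $Q_k$ as $g(cz_k)$.
\item The points $\exp\left(\sum_{i=0}^{n-1}p_ie_i\right)\cdot P_0$,
$p_i\in\C$, are dense in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Over $s=c$ the eigenvalues of $t$ on $T_{k-1}$ are $cz_1,\ld,cz_{k-1}$, so
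$\tau_k$ is invertible on $T_{k-1}$. Hence $E_k=\ker(W_k\to T_{k-1})$ is a
complement to the subbundle $T_{k-1}$ in \eqref{s1}. Thus the evaluation at
$t=cz_k$ is an isomorphism $E_k\simeq\C^2\T\Ob$. It turns the action of $g(t)$
into that of $g(cz_k)$, and at $P_c$ it maps $S_k$ onto $\C\ve_-$. The claim
follows by induction along the tower.

(2) With $p(t)=\sum p_it^i$, the point in question is the chain
\begin{equation}\label{cell}
V_k=\C[t]\,(\ve_-+p(t)\ve_+)+t^kV_0,\qquad 1\le k\le n .
\end{equation}
The module $V_n$ determines $p(t)$. So these points form an orbit of dimension
$n$ in the irreducible $n$-dimensional variety $X$.
\end{proof}

\section{Passing to the fusion product}

\subsection{The family of spaces of sections}
Fix a dominant $b$, and put $L=L_b$ and $\Gamma=H^0(Y,L)$.

\begin{lem}\label{free}
The $\C[s]$-module $\Gamma$ is free of finite rank. For every $c\in\C$,
$$
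H^0(X_c,L)=\Gamma/(s-c)\Gamma,\qquad H^j(X_c,L)=0\quad(j>0).
$$
\end{lem}
\begin{proof}
The module $\Gamma$ is finitely generated because $Y\to\Aff^1$ is projective.
It has no torsion because $Y$ is irreducible, reduced, and maps onto $\Aff^1$.
Hence it is free. The rest follows from Corollary \ref{lvan} and the exact
sequence
$$
0\to L\xrightarrow{\ s-c\ }L\to L|_{X_c}\to0 .\qedhere
$$
\end{proof}

Let $N=\operatorname{Hom}_{\C[s]}(\Gamma,\C[s])$. This is a free
$\C[s]$-module with fibers
$$
N_c=N/(s-c)N=H^0(X_c,L)^* .
$$
Differentiating the action of the group scheme, we get a $\C[s]$-linear action
of $U$ on $N$ which induces the natural action on each $N_c$. Trivialize the
line bundle $P^*L$ on $\Aff^1$. Restriction of sections to $P$ is then an
element $\xi\in N$. Its image $\xi_c\in N_c$ is the evaluation at $P_c$.

\begin{lem}\label{Nc}
\begin{enumerate}
\item For $c\ne0$ there is an isomorphism of $U$-modules
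$N_c\simeq\bigotimes_{k}\C^{b_k+1}(cz_k)$ which takes $\xi_c$ to $\bar v$.
\item $\dim N_0=\prod_k(b_k+1)$ and $N_0=U\xi_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{fibers}(1),
$H^0(X_c,L)=\bigotimes_k\operatorname{Sym}^{b_k}\C^2$, with $x_j$ acting on the
$k$-th factor as $(cz_k)^jx$. Up to a nonzero scalar, $\xi_c$ takes a section
to its coefficient of $\bigotimes_k\ve_+^{b_k}$. This functional is the
product of the lowest weight vectors of the dual modules.

(2) Since $N$ is free, $\dim N_0=\dim N_1=\prod(b_k+1)$. A section on $X$ which
is annihilated by $U\xi_0$ is annihilated by all the functionals
$\exp(\sum p_ie_i)\xi_0$. So it vanishes at the points
$\exp(\sum p_ie_i)\cdot P_0$, and it is zero by Lemma \ref{fibers}(2).
\end{proof}

\subsection{The special fiber}
Let $M=\C^{b_1+1}*\ld*\C^{b_n+1}$ be the fusion product formed with the points
$z_1,\ld,z_n$, and let $v$ be its generator.

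\begin{theorem}\label{fus}
There is an isomorphism of $U$-modules $M\simeq H^0(X,L_b)^*$ which takes $v$
to $\xi_0$.
\end{theorem}
\begin{proof}
We first show that the annihilator of $v$ kills $\xi_0$. It is spanned by
homogeneous elements, so let $u_d\in U_d$ satisfy $u_dv=0$. This means that
$u_d\bar v\in F_{d-1}$, that is,
$$
(u_d+u_{d-1}+\ld+u_0)\,\bar v=0\quad\text{in }\bigotimes_k\C^{b_k+1}(z_k)
$$
for some $u_j\in U_j$, $j<d$. Consider
$$
\eta=(u_d+su_{d-1}+\ld+s^du_0)\,\xi\in N .
$$
Replacing the points $z_k$ by $cz_k$ multiplies the action of $U_j$ on the
tensor product by $c^j$. So by Lemma \ref{Nc}(1) the image of $\eta$ in $N_c$
is $c^d(u_d+\ld+u_0)\bar v=0$ for every $c\ne0$. Since $N$ is free, $\eta=0$.
Putting $s=0$ we get $u_d\xi_0=0$.

Thus $v\mapsto\xi_0$ defines a homomorphism $M\to N_0$. By Lemma \ref{Nc}(2)
it is surjective, and $\dim M=\dim U\bar v\le\prod(b_k+1)=\dim N_0$. Hence it
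is an isomorphism.
\end{proof}

In particular, $M$ does not depend on the points $z_k$, and the action of
$\slt\T\C[t]$ on it comes from an action of $\G$.

\section{Line bundles on the Schubert varieties}
It remains to translate the results for $X$ and $L_b$ into the notation of
the introduction.

\subsection{Identification of $X$ with $\shn$}

\begin{prop}\label{ident}
Let $1\le a_1\le\ld\le a_n$. There is a surjective $\G$-equivariant morphism
$X\to\sh_A$ which takes $P_0$ to $[v_A]$. If $2\le a_1<\ld<a_n$, it is an
isomorphism.
\end{prop}
\begin{proof}
Let $\Gr_k$ be the Grassmannian of $k$-dimensional quotients of $V_0/t^nV_0$.
Over $s=0$ the bundle $W_k$ is a quotient of the trivial bundle with fiber
$V_0/t^nV_0$. So the $k$-th step $\Pro(E_k)\subset\Pro(W_k)$ of the tower is a
closed subvariety of the product of the previous step with $\Gr_k$. Hence the
quotients $T_k$ define a closed embedding $X\subset\Gr_1\times\ld\times\Gr_n$,
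and $\det T_k$ is the inverse image of the Pl\"ucker bundle of $\Gr_k$.

Put $b_k=a_{n+1-k}-1$. By \eqref{Lb}, the bundle $L_b$ on $X$ is generated by
its sections, and it is very ample if $b_1>\ld>b_n>0$. By Theorem \ref{fus} it
defines a $\G$-equivariant morphism
$$
X\to\Pro(H^0(X,L_b)^*)=\Pro(M^A),\qquad P_0\mapsto[\xi_0]=[v_A].
$$
Since $X$ is projective and $\G\cdot P_0$ is dense in it, the image is
$\sh_A$. In the very ample case the morphism is a closed embedding.
\end{proof}

From now on we identify $\shn$ with $X$. Then $C_i$ is the closure of
$\{\exp(pe_i)\cdot P_0\}$.

\begin{lem}\label{deg}
Each $C_i$ is a projective line, and $L_b$ has degree $b_{i+1}+\ld+b_n$ on it.
For any integers $a_1,\ld,a_n$, the bundle $L_{(a_n,\ld,a_1)}$ is the unique
line bundle on $X$ of degree $a_1+\ld+a_{n-i}$ on $C_i$ for all $i$. Thus
$$
\Ob(a_1,\ld,a_n)=L_{(a_n,\ld,a_1)} .
$$
\end{lem}
\begin{proof}
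For $(p:q)\in\Pro^1$ consider the subspace of $V_0/t^kV_0$ with the basis
$$
q\,t^j\ve_-+p\,t^{i+j}\ve_+\quad(i+j<k),\qquad t^j\ve_-\quad(i+j\ge k),
$$
where $0\le j<k$. By \eqref{cell}, for $q=1$ this is the space $V_k/t^kV_0$ of
the chain $\exp(pe_i)\cdot P_0$. So we obtain a morphism from $\Pro^1$ onto
$C_i$. The subspaces form a direct sum of $\max(k-i,0)$ copies of $\Ob(-1)$
and a trivial bundle, so the inverse image of $\det T_k$ has degree
$\max(k-i,0)$. For $k=i+1$ this degree is one, hence the morphism is an
embedding. By Lemma \ref{det}, the degree of $Q_k$ on $C_i$ is $1$ for $k>i$
and $0$ for $k\le i$. This gives the degree of $L_b$.

Since $X$ is a tower of $\Pro^1$-bundles and $S_k\simeq Q_k^{-1}$, every line
bundle on $X$ is one of the $L_b$. The sums $b_{i+1}+\ld+b_n$, $0\le i<n$,
determine $b$, which proves the uniqueness.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
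For $0\le a_1\le\ld\le a_n$ we have
$$
\dim H^0(\shn,\Ob(a_1,\ld,a_n))=\prod_{i=1}^n(a_i+1),
$$
and $H^j(\shn,\Ob(a_1,\ld,a_n))=0$ for all $j>0$.
\end{theorem}
\begin{proof}
By Lemma \ref{deg} the bundle is $L_b$ for the dominant $b=(a_n,\ld,a_1)$.
Apply Lemma \ref{Nc}(2), and Lemma \ref{free} with $c=0$.
\end{proof}

The group $\G$ is connected and its Lie algebra is perfect, so it has no
nontrivial characters. Hence the $\G$-equivariant structure on a line bundle
over $\shn$ is unique, and the action on its sections involves no choice.

\begin{cor}\label{sections}
For $1\le a_1\le\ld\le a_n$ there is an isomorphism of $\slt\T(\C[t]/t^n)$
modules
$$
H^0(\shn,\Ob(a_1-1,\ld,a_n-1))^*\simeq\C^{a_1}*\ld*\C^{a_n}.
$$
\end{cor}
\begin{proof}
Apply Lemma \ref{deg} and Theorem \ref{fus} with $b_k=a_{n+1-k}-1$.
\end{proof}

\end{document}
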